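\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Mc}{\mathcal M_{\mathbf c}}
\newcommand{\sv}[1]{c_{\mathrm{area}^{#1}}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Mod}{Mod}
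\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mob}{Mob}
\DeclareMathOperator{\Ent}{Ent}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Siegel--Veech Constants for Arbitrary Finite Covers\\ of Generic Translation Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the $\mathrm{area}^s$-Siegel--Veech constant of every finite branched cover of a generic translation surface, in every stratum, through the monodromy of a single curve. For an arbitrary finite monodromy group $G$ and a non-hyperelliptic base of genus at least $500\log_2|G|$, we classify the components of the locus of covers and evaluate the constant of each by a character sum. The genus bound in the classification is optimal up to a constant factor, and it is unnecessary for abelian $G$. The main new tool is an entropy argument showing that a homomorphism from a surface group to $G$ kills a handle once the genus is logarithmic in $|G|$.
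\end{abstract}

\tableofcontents

\section{Introduction}

By work of Veech \cite{Veech} and Eskin--Masur \cite{EM}, the number of cylinders on a generic translation surface has exact quadratic asymptotics. For a surface $X$ of unit area and $s\ge0$, let $N_s(X,L)$ be the sum of $\mathrm{area}(C)^s$ over the cylinders $C$ of circumference less than $L$. If $\mathcal M$ is an invariant subvariety, then for almost every $X\in\mathcal M$ the quotient $N_s(X,L)/\pi L^2$ converges to a number $\sv s(\mathcal M)$, the \emph{$\mathrm{area}^s$-Siegel--Veech constant}.

For loci of torus covers these constants were studied in \cite{EMS,EKZ,CMZ}. Aulicino, Calderon, Matheus, Salter and Schmoll \cite{ACMSS} allowed a base of any genus but required the cover to be cyclic. They classified the components of the resulting loci and computed the constant of each. Here we remove the assumption that the cover is cyclic, and we do not require it to be regular.

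\para{Ratios of Siegel--Veech constants}
Let $\cH$ be a component of a stratum of unit-area surfaces of genus $g\ge1$, with labeled points $\cB=\{p_1,\dots,p_n\}$, $n\geq 1$, of orders $k_j\ge0$ that include all the zeros. We call $\cH$ \emph{hyperelliptic} if $g\ge2$ and forgetting the regular points gives a hyperelliptic component.

Let $G\ne1$ be a finite group acting transitively on $\{1,\dots,d\}$. Fix $\mathbf c=(c_1,\dots,c_n)\in G^n$ with $c_1\cdots c_n\in[G,G]$. For $X\in\cH$, let $\cE$ be the set of conjugacy classes of surjections $\rho:\pi_1(X\setminus\cB)\to G$ that send a loop around $p_j$ to a conjugate of $c_j$. These sets are the fibers of a finite covering $\Mc\to\cH$. A point of $\Mc$ determines a degree $d$ translation cover of $X$. As in \cite{ACMSS}, we rescale it to unit area and mark all preimages of $\cB$. Every connected branched cover of degree $d\ge2$ arises in this way.

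For $x\in G$ with cycle lengths $\ell_1,\ell_2,\dots$ on $\{1,\dots,d\}$, put
\[F_s(x)=d^{1-s}\sum_i\ell_i^{\,s-2}.\]

\begin{maintheorem}\label{thm:average}
Let $\cH$ and $G$ be arbitrary. Let $\cC$ be a component of $\Mc$, with fiber $O\subset\cE$ over $X$, and let $\gamma$ be the core curve of any one cylinder on $X$. Then
\[\frac{\sv s(\cC)}{\sv s(\cH)}=\frac1{|O|}\sum_{\rho\in O}F_s(\rho(\gamma)).\]
\end{maintheorem}

Since $F_3$ is constant, an identity found in \cite{ACMSS} for cyclic covers holds for all covers.

\begin{maincor}
For every component $\cC$ of every $\Mc$, we have $\sv3(\cC)/\sv3(\cH)=1/d$.
\end{maincor}

\para{Components of loci of covers}
To evaluate the average one must know the sets $O$. Fix a Schur cover $1\to Z\to\tilde G\to G\to1$, so that $Z\cong H_2(G;\Z)$ is central and lies in $[\tilde G,\tilde G]$. A tilde denotes a lift to $\tilde G$. Let $\chi_1,\dots,\chi_r$ be a basis of $G^*=\Hom(G,\Z/2)$, and set $\chi_0=0$. Let $R$ be the subgroup of $\cA=Z\times(\Z/2)^{r+1}$ generated by the elements
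\begin{equation}\label{eq:R}
\Big([\tilde z,\tilde c_j],\ \big((k_j+\chi_i(c_j))(\chi_i(z)+e)\big)_{i=0}^r\Big),
\qquad 1\le j\le n,\quad z\in C_G(c_j),\quad e\in\Z/2 .
\end{equation}
In Section \ref{sec:psi} we define an explicit invariant $\Psi:\pi_0(\Mc)\to\cA/R$.

\begin{maintheorem}\label{thm:components}\leavevmode
\begin{enumerate}
\item If $\cH$ is non-hyperelliptic and $g\ge500\log_2|G|$, then $\Psi$ is injective. The number of components of $\Mc$ is $|\cA/R|$ if some $k_j$ is odd, and $\frac12|\cA/R|$ otherwise.
\item If $G$ is abelian, then $\Psi$ is injective in every genus, provided that $\cH$ is non-hyperelliptic or $|G|$ is odd.
\item For every $g\ge2$ there is a group $G$ with $g>\frac18\log_2|G|$ for which $\Psi$ is not injective on the locus of unbranched covers of any $\cH$ of genus $g$.
\end{enumerate}
\end{maintheorem}

For example, in case (1) the unbranched covers form $|H_2(G;\Z)|$ components if some $k_j$ is odd, and $2^r|H_2(G;\Z)|$ components otherwise. For cyclic $G$ the invariant $\Psi$ amounts to the $\psi$ invariant of \cite{ACMSS}.

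\para{Large genus asymptotics}
In cases (1) and (2), Theorem \ref{thm:formula} gives the ratio of Theorem \ref{thm:average} exactly, as a character sum. We defer the statement and record its leading term here.

\begin{maintheorem}[Corollary of Theorem \ref{thm:formula}]\label{thm:large}
If $\cH$ is non-hyperelliptic and $s$ is fixed, every component $\cC$ of $\Mc$ satisfies
\[\frac{\sv s(\cC)}{\sv s(\cH)}=\frac1{|G|}\sum_{x\in G}F_s(x)+O_{G,s}(2^{-g}),\]
uniformly in $n$, in the orders $k_j$, and in $\mathbf c$. For $G=S_d$ the main term is $d^{1-s}\sum_{\ell=1}^d\ell^{s-3}$.
\end{maintheorem}

For cyclic covers the ratio does not depend on the number of branch points \cite{ACMSS}. Theorem \ref{thm:large} says that this persists asymptotically. As an exact statement it already fails for $S_3$ (Example \ref{ex:S3}).

\para{Notable aspects of the proof}
Orbits of the full mapping class group on surjections to $G$ were classified in sufficiently large genus by Dunfield--Thurston \cite[\S6]{DT}, building on Livingston \cite{Liv85}, and with branching by Catanese--L\"onne--Perroni \cite{CLP}. Their stabilization argument, which we use, does not say how large the genus must be. It finds a handle in the kernel by the pigeonhole principle, which requires $g>|G|$. Putman's stable ranges for nonabelian $G$ \cite{Putman} are likewise linear in $|G|$. We replace the pigeonhole step by the following result.

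\begin{maintheorem}\label{thm:handle}
Let $S_h$ be the oriented surface of genus $h$ with one boundary component. There is an integer $h(G)\le250\log_2|G|$ such that, for $h\ge h(G)$, every homomorphism $\pi_1(S_h)\to G$ is trivial on some embedded one-holed torus.
\end{maintheorem}

The map onto $H_1(S_h;\Z/2)$ shows that $250$ cannot be replaced by $1/2$. Livingston \cite{Liv00} asked for the least order of a quotient of a genus $g$ surface group with no simple loop in its kernel, and gave the upper bound $g^{2g+1}$. Theorem \ref{thm:handle} gives the lower bound $2^{g/250}$.

Theorem \ref{thm:average} requires no analysis of cusps. It follows from the transitivity of the monodromy group on isotopy classes of cylinders. This was known for non-hyperelliptic components with $g\ge5$ \cite{CS} and for hyperelliptic ones, and in genus three and four it was known on homology \cite[Appendix B]{ACMSS}. We give one short proof for all strata.

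We do not classify components outside cases (1) and (2) of Theorem \ref{thm:components}. In particular, for hyperelliptic bases and groups of even order we prove only the finite average of Theorem \ref{thm:average}; for cyclic groups it is evaluated in \cite{ACMSS}.

\para{Organization}
Part \ref{part:1} concerns the monodromy of strata. Part \ref{part:2} classifies components, and Part \ref{part:3} computes the constants. The appendix proves Theorem \ref{thm:components}(3).

\part{Preliminaries and setup}\label{part:1}

\para{Outline of Part \ref{part:1}}
Section \ref{sec:mono} states the known monodromy theorems that we need. Section \ref{sec:cyl}, which does not use them, proves transitivity on cylinders.

\section{Covers of strata and monodromy}\label{sec:mono}

Fix $(X,\omega)\in\cH$, and let $\Gamma\le\PMod(X,\cB)$ be the image of $\pi_1^{orb}(\cH)$. Components of $\Mc$ correspond to $\Gamma$-orbits in $\cE$. Let $\Sigma$ be the complement in $X$ of small open disks about $\cB$, with boundary curves $\partial_1,\dots,\partial_n$. Its mapping class group $\Mod(\Sigma)$, which fixes the boundary pointwise, surjects onto $\PMod(X,\cB)$. We write $T_c$ for the Dehn twist about $c$ and $\pair{\cdot,\cdot}$ for the intersection pairing.

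The horizontal vector field defines a framing $\phi$ of $\Sigma$, whose homotopy class is preserved by $\Gamma$. Write $\phi(c)$ for the winding number of a simple closed curve. Framings with the same boundary winding numbers form a torsor over $H^1(X;\Z)$. Each satisfies
\begin{equation}\label{eq:wn}
\phi(T_c(x))=\phi(x)+\pair{x,c}\phi(c),
\end{equation}
and the winding numbers of the boundary curves of a subsurface add up to its Euler characteristic \cite[\S2.1]{CS}. There is a quadratic form $q$ on $H_1(\Sigma;\Z/2)$ with $q(c)=\phi(c)+1$ for all simple closed curves \cite{Johnson}. Thus $q(\partial_j)=k_j$, and $q=1$ on core curves of cylinders. Let $\Gamma_q\ge\Gamma$ be the stabilizer of $q$ in $\PMod(X,\cB)$.

\begin{theorem}[{Calderon--Salter \cite[Theorem A]{CS}}]\label{thm:CS}
If $\cH$ is non-hyperelliptic and $g\ge5$, then $\Gamma$ is the stabilizer of $\phi$ in $\PMod(X,\cB)$.
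\end{theorem}

The statement in \cite{CS} has no regular marked points. Adding them replaces each of the two groups by its full preimage, since such points move freely and $\phi$ extends over them.

\begin{theorem}[{\cite[Theorem 6.1, Proposition 9.4, Lemma B.6]{ACMSS}}]\label{thm:hom}
If $\cH$ is non-hyperelliptic, then $\Gamma$ and $\Gamma_q$ induce the same group of automorphisms of $H_1(\Sigma;\Z)$. For every $\cH$, the group $\Gamma$ induces all automorphisms of $H_1(\Sigma;\Z)$ that come from $\PMod(X,\cB)$ and are trivial mod $2$.
\end{theorem}

When $g=1$ both assertions are immediate, because $\Gamma=\PMod(X,\cB)$.

\section{Action on the isotopy classes of cylinders}\label{sec:cyl}

Call a smooth simple closed curve $c\subset X\setminus\cB$ \emph{monotone} if the complex numbers $\omega(\dot c)$ lie in an open half-plane bounded by a line through $0$. Core curves of cylinders are monotone.

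\begin{lemma}\label{lem:twist}
If $c$ is monotone, then $T_c\in\Gamma$. Hence two monotone curves that cross exactly once, up to isotopy, lie in the same $\Gamma$-orbit.
\end{lemma}

\begin{proof}
Rotate so that $\Im\omega(\dot c)>0$. Flowing $c$ horizontally gives an annulus with coordinates $(t,y)$ in which $\Im\omega=dy$ and $dt\wedge dy>0$. Represent the twist by $\tau(t,y)=(t,y+\varphi(t))$. Let $\psi(t)\ge0$ be a bump function that is positive on the support of $\varphi'$. The closed forms
\[\omega_{u,N}=(1-u)\omega+u\tau^*\omega+N\psi(t)\,dt\qquad(0\le u\le1,\ N\ge0)\]
agree with $\omega$ outside the annulus and satisfy
\[\Re\omega_{u,N}\wedge\Im\omega_{u,N}=\Re\omega_{u,0}\wedge\Im\omega_{u,0}+N\psi\,dt\wedge dy.\]
This is everywhere positive away from the zeros of $\omega$ if $u\in\{0,1\}$, and also for all $u$ if $N$ is large. In these cases $\omega_{u,N}$ defines a translation structure with the same singularities as $\omega$. So we can join $\omega$ to $\tau^*\omega$ within the stratum: increase $N$, then increase $u$, then decrease $N$. After normalizing area this is a loop in $\cH$ with monodromy $T_c^{\pm1}$. The second assertion follows from $T_cT_{c'}(c)=c'$.
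\end{proof}

\begin{proposition}\label{prop:cyl}
The unoriented core curves of all cylinders on $(X,\omega)$ lie in one $\Gamma$-orbit of isotopy classes of curves on $X\setminus\cB$.
\end{proposition}

The loops in the proof are those used in \cite{AMY} to study hyperelliptic Rauzy classes.

\begin{proof}
Rotate so that there is no vertical saddle connection. Then the vertical flow is minimal. Let $I\subset X\setminus\cB$ be an embedded closed non-vertical straight segment. A \emph{return loop} of $I$ leaves an interior point of $I$ vertically, first meets $I$ again at an interior point, and closes up along $I$. It is simple, and it becomes monotone when its two corners are rounded.

The first return map to $I$ exchanges finitely many intervals, and the return loops starting in a given interval are isotopic. Draw one loop for each interval, straightening it inside a thin parallelogram around $I$. Two of these loops cross exactly once if the return map reverses the order of their intervals. By minimality no proper initial segment of $I$ is invariant, so the permutation of the intervals is irreducible. The inversion graph of an irreducible permutation is connected. By Lemma \ref{lem:twist}, all return loops of $I$ therefore lie in a single orbit $o(I)$.

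A given return loop persists under small perturbations of $I$, so $o(I)$ is locally constant. The space of segments $I$ is connected, as one sees by shrinking, moving and turning them. Hence $o(I)$ does not depend on $I$.

Finally, let $c$ be a core curve. Take a vertical segment from $c$ to its first return to $c$, and choose $I\subset c$ containing both endpoints in its interior. The resulting return loop crosses $c$ once up to isotopy, so $c\in o(I)$.
\end{proof}

\part{Structure of orbits}\label{part:2}

\para{Outline of Part \ref{part:2}}
Section \ref{sec:handles} proves Theorem \ref{thm:handle}. Section \ref{sec:psi} constructs $\Psi$. Sections \ref{sec:stable} and \ref{sec:abelian} prove parts (1) and (2) of Theorem \ref{thm:components}.

\section{Trivial handles}\label{sec:handles}

A \emph{handle} is an embedded one-holed torus. It is \emph{trivial} for a $G$-cover if the cover is trivial over it.

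We will repeatedly use \emph{handle slides}. Suppose a handle has standard generators $a,b$ with $\rho(a)=1$. View the surface as a surface $\Sigma_0$ with a tube attached, the tube having meridian $a$. The cover induces a cover of $\Sigma_0$. Dragging one foot of the tube around a loop $w$ in $\Sigma_0$ preserves $a$ and this induced cover, and replaces $\rho(b)$ by $\rho(b)\rho(w)$. On homology it sends $b$ to $b+w$ modulo $a$.

\subsection{Good loops}

Write $\pi_1(S_h)$ as the free group on $a_1,b_1,\dots,a_h,b_h$, and let $[a,b]=aba^{-1}b^{-1}$. By the Dehn--Nielsen--Baer theorem for a surface with boundary, $M_h=\Mod(S_h)$ is the group of automorphisms fixing $\prod[a_i,b_i]$. Any block of consecutive handles has its own mapping class group inside $M_h$. We regard $S_j$ as the block of the first $j$ handles.

Call an element \emph{good} if it lies in $M_h\cdot a_1$, and define good elements of a block in the same way. The substitution $(a_1,b_1)\mapsto(a_1b_1,b_1)$ lies in $M_1$, and the following two substitutions lie in $M_2$:
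\begin{align*}
(a_1,b_1,a_2,b_2)&\mapsto(a_2,\ b_2,\ D^{-1}a_1D,\ D^{-1}b_1D),&D&=[a_2,b_2],\\
(a_1,b_1,a_2,b_2)&\mapsto(a_1a_2,\ B,\ Ba_2B^{-1},\ b_2B^{-1}),&B&=a_2^{-1}b_1a_2.
\end{align*}
Applying them to adjacent handles gives two facts.
\begin{itemize}
\item[(G1)] $M_h$ carries the generators of the first $j$ handles to those of any increasing sequence of $j$ handles. The elements $a_i$ and $a_ib_i$ are good.
\item[(G2)] If $w$ is good in one block and $w'$ is good in a disjoint later block, then $ww'$ is good.
\end{itemize}

Given $\sigma:\pi_1(S_h)\to G$, let $\boldsymbol\sigma$ be a uniformly random element of the finite orbit $\sigma\circ M_h$. The law $\mu_\sigma$ of $\boldsymbol\sigma(w)$ is the same for every good $w$. Its support $K(\sigma)$ is the set of values of $\sigma$ on good elements. Our aim is to show that $K(\sigma)$ is more than half of $G$. The first step is the random subproduct argument of Babai--Luks--Seress \cite{BLS}.

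\begin{lemma}\label{lem:escape}
If $H\le G$ does not contain the image of $\sigma$, then $\mu_\sigma(H)\le2/3$.
\end{lemma}

\begin{proof}
Choose $w_i\in\{1,a_i,a_ib_i\}$ uniformly, independently of each other and of $\boldsymbol\sigma$, and put $w=w_1\cdots w_h$. Condition on $\boldsymbol\sigma$, let $i$ be the last handle that it does not map into $H$, and condition on all $w_j$ with $j\ne i$. The event $\boldsymbol\sigma(w)\in H$ now says that $\boldsymbol\sigma(w_i)$ lies in a specified left coset of $H$. The three possible values do not lie in a single coset. Thus $\boldsymbol\sigma(w)\notin H$ with probability at least $1/3$. This remains true conditionally on $w\ne1$, and in that case $w$ is good by (G2).
\end{proof}

\begin{lemma}\label{lem:generate}
If $\sigma$ is surjective and $j\le h$, then $\boldsymbol\sigma|S_j$ fails to be surjective with probability at most $|G|(5/6)^j$.
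\end{lemma}

\begin{proof}
Let $H_i$ be the image of $\boldsymbol\sigma|S_i$, with $H_0=1$. Put $Y_i=[G:H_i]$ if $H_i\ne G$ and $Y_i=0$ otherwise. Given $\boldsymbol\sigma|S_i$, the law on the remaining block is invariant under the mapping class group of that block, so it is a mixture of uniform measures on orbits. If $H_i\ne G$, that block does not map into $H_i$. By Lemma \ref{lem:escape}, $H_{i+1}\neq H_i$ with conditional probability at least $1/3$. Hence $\E Y_{i+1}\le\frac56\E Y_i$.
\end{proof}

\subsection{The entropy argument}

Write $\Ent$ for Shannon entropy and $I(\,\cdot\,;\,\cdot\,)$ for mutual information, both with natural logarithms. For $h\ge2$ put $I(\sigma)=I(\boldsymbol\sigma(a_1);\boldsymbol\sigma(a_h))$. The next lemma is a version of the principle that an almost idempotent measure is almost uniform on a subgroup; compare \cite{Tao}.

\begin{lemma}\label{lem:dichotomy}
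If $\sigma$ is surjective and $I(\sigma)<1/162$, then $|K(\sigma)|>\frac23|G|$.
\end{lemma}

\begin{proof}
Put $A=\boldsymbol\sigma(a_1)$ and $B=\boldsymbol\sigma(a_h)$. By (G2), the variables $A$, $B$ and $AB$ all have law $\mu=\mu_\sigma$. Therefore
\[I(AB;B)=\Ent(\mu)-\Ent(A\mid B)=I(A;B)=I(\sigma).\]
Let $\|\cdot\|\in[0,1]$ denote total variation distance, and let $\mu_y$ be the law of $A$ given $B=y$. The law of $AB$ given $B=y$ is the translate $\mu_yy$. By the inequalities of Pinsker and Jensen, $\E\|\mu_B-\mu\|$ and $\E\|\mu_BB-\mu\|$ are both at most $\sqrt{I(\sigma)/2}<1/18$. So the function $D(y)=\|\mu y-\mu\|$ satisfies
\[\sum_y\mu(y)D(y)<1/9.\]

The function $D$ is subadditive and invariant under inversion, so $D(z)\le D(y)+D(yz)$. Multiply this by $\min(\mu(y),\mu(yz))$ and sum over $y$. The weights add up to $1-D(z)$, which gives
\[D(z)(1-D(z))<2/9.\]
Thus $D$ takes no value in $[1/3,2/3]$, and $H=\{D<1/3\}$ is a subgroup. Markov's inequality gives $\mu(G\setminus H)<1/6$, so $H=G$ by Lemma \ref{lem:escape}. Averaging $\|\mu z-\mu\|<1/3$ over $z\in G$ shows that $\mu$ is at distance less than $1/3$ from the uniform measure. The bound on its support follows.
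\end{proof}

We now find small mutual information by conditioning on more and more handles, as in correlation rounding \cite{RT}. Put $L=\log_2|G|\ge1$.

\begin{proposition}\label{prop:thick}
If $m\ge117L+6$ and $\sigma:\pi_1(S_m)\to G$ is surjective, then $|K(\sigma)|>\frac23|G|$.
\end{proposition}

\begin{proof}
Let $\mathcal O_j$ be the random orbit $\boldsymbol\sigma\circ M_j$, and set $\eta_j=\Ent(\boldsymbol\sigma(a_1)\mid\mathcal O_j)\in[0,\ln|G|]$. Given $\mathcal O_j$, the restriction $\boldsymbol\sigma|S_j$ is uniform on an $M_j$-orbit. The orbit $\mathcal O_{j-1}$ determines both $\mathcal O_j$ and $\boldsymbol\sigma(a_j)$. Hence for $j\ge2$,
\[\eta_j-\eta_{j-1}\ge I\big(\boldsymbol\sigma(a_1);\boldsymbol\sigma(a_j)\mid\mathcal O_j\big)=\E\,I(\boldsymbol\sigma|S_j).\]
Suppose that the conclusion fails. Since $K(\boldsymbol\sigma|S_j)\subset K(\sigma)$, Lemma \ref{lem:dichotomy} shows that $\boldsymbol\sigma|S_j$ is either not surjective or has $I\ge1/162$. By Lemma \ref{lem:generate},
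\[1\le|G|(5/6)^j+162(\eta_j-\eta_{j-1}).\]
Sum over $\lceil4L\rceil\le j\le m$ and use $(5/6)^4<1/2$. This gives $m-4L<6+162\ln|G|<6+113L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:handle}]
Let $m=\lceil117L\rceil+6$. We claim that every $\sigma:\pi_1(S_{2m})\to G$ kills a good element. The case of trivial image is clear. Otherwise we replace $G$ by the image, which can only decrease $L$. By (G1) and Lemma \ref{lem:generate}, each half of $S_{2m}$ fails to surject under $\boldsymbol\sigma$ with probability less than $1/2$. So some element of the orbit has surjective restrictions $\sigma_1,\sigma_2$ to both halves. By Proposition \ref{prop:thick}, $K(\sigma_1)$ meets $K(\sigma_2)^{-1}$. The claim now follows from (G2).

Put $k=\lfloor L\rfloor+1$ and $h(G)=2m+k-1\le235L+14\le250L$. For $i=1,\dots,k$ in turn, apply the claim to the block of $2m$ handles starting at the $i$th. This arranges $\sigma(a_i)=1$ for all $i\le k$. A chain of subgroups of $G$ has at most $L<k$ strict inclusions, so $\sigma(b_i)\in\pair{\sigma(b_1),\dots,\sigma(b_{i-1})}$ for some $i\le k$. A handle slide makes the $i$th handle trivial.
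\end{proof}

\section{The $\Psi$ invariant}\label{sec:psi}

\subsection{Rigid covers}

Choose a point $*_j\in\partial_j$ for each $j$. Choose standard generators of $\pi_1(\Sigma)$ with relation $\prod[a_i,b_i]\prod\partial_j=1$, where $\partial_j$ is joined to the basepoint by an arc $\ell_j$ ending at $*_j$. A core curve of a cylinder has nonzero period and so is nonseparating. We may therefore take $a_1$ to be freely homotopic to one. Fix lifts $\tilde c_j\in\tilde G$.

A \emph{rigid cover} is a connected principal $G$-bundle over $\Sigma$ with a chosen point over each $*_j$, at which the monodromy of $\partial_j$ equals $c_j$. Up to the free action of $G$ that changes the point over the basepoint, it is a tuple $(x_i,y_i,u_j)\in G^{2g+n}$ such that
\[\rho(a_i)=x_i,\qquad\rho(b_i)=y_i,\qquad\rho(\partial_j)=u_jc_ju_j^{-1}\]
defines a surjection. We denote rigid covers by $\rho$ as well. Set
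\begin{equation}\label{eq:theta}
\theta(\rho)=\prod_{i=1}^g[\tilde x_i,\tilde y_i]\prod_{j=1}^n\tilde u_j\tilde c_j\tilde u_j^{-1}\in Z.
\end{equation}
The $\tilde c_j$ lift the bundle to $\tilde G$ over $\partial\Sigma$, and $\theta$ is the obstruction in $H^2(\Sigma,\partial\Sigma;Z)=Z$ to extending this lift. It is therefore $\Mod(\Sigma)$-invariant.

Two rigid covers $\rho,\rho'$ glue to a bundle over the double $\Sigma\cup-\Sigma$. Obstructions add, and for a Schur cover the obstruction map $H_2(G;\Z)\to Z$ is an isomorphism. Hence
\begin{equation}\label{eq:double}
\theta(\rho)=\theta(\rho')\iff\text{the double represents }0\in H_2(G;\Z).
\end{equation}

\subsection{Arf invariants}

Glue a sphere $P$ with $n$ holes to $\Sigma$, obtaining a closed surface $\hat\Sigma$. In $H_1(\hat\Sigma)$, the subgroups $H_1(\Sigma)$ and $H_1(P)$ are each other's orthogonal complements. For $j<n$, close up $\ell_n^{-1}\ell_j$ by its mirror image in $P$ to get a curve $t_j$. The pairs $(a_i,b_i)$ and $(\partial_j,t_j)_{j<n}$ form a symplectic basis, up to signs.

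A rigid cover and a character $\chi\in G^*$ give a rigid $\Z/2$-bundle on $\Sigma$, possibly disconnected. Glue it to the bundle on $P$ that has the same boundary monodromy and is trivialized along the chosen arcs. The result is a class $\chi_\rho\in H^1(\hat\Sigma;\Z/2)$, linear in $\chi$, which extends $\chi\circ\rho$ and has $\chi_\rho(t_j)=\chi(u_j)+\chi(u_n)$.

Let $\cQ$ be the set of quadratic forms $Q$ on $H_1(\hat\Sigma;\Z/2)$ with $Q(\partial_j)=k_j$ for all $j$. For $Q\in\cQ$ define
\[\alpha_{\rho,Q}(\chi)=\Arf(Q+\chi_\rho),\qquad
\Psi^+(\rho,Q)=\big(\theta(\rho),\alpha_{\rho,Q}(\chi_0),\dots,\alpha_{\rho,Q}(\chi_r)\big)\in\cA.\]
These are invariant under the diagonal action of $\Mod(\Sigma)$. The elements of $\cQ$ are the forms $Q_v=Q+\pair{v,\cdot}$ with $v\in H_1(\Sigma;\Z/2)$. The identity $\Arf(Q_v)=\Arf(Q)+Q(v)$, applied to $Q+\chi_\rho$, gives
\begin{equation}\label{eq:change}
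\alpha_{\rho,Q_v}(\chi)=\alpha_{\rho,Q}(\chi)+Q(v)+\chi_\rho(v).
\end{equation}

Let $\hat q\in\cQ$ be the extension of $q$ with $\hat q(t_j)=0$. Using $\sum_j(k_j+\chi(c_j))=0$, we compute
\begin{equation}\label{eq:alpha}
\alpha_{\rho,\hat q}(\chi)=\sum_{i=1}^g\big(q(a_i)+\chi(x_i)\big)\big(q(b_i)+\chi(y_i)\big)+\sum_{j=1}^n\big(k_j+\chi(c_j)\big)\chi(u_j).
\end{equation}

A \emph{decoration} of an element of $\cE$ consists of a rigid cover $\rho$ representing it and a form $Q\in\cQ$ extending $q$.

\begin{lemma}\label{lem:coset}
The values of $\Psi^+$ on the decorations of an element of $\cE$ form a coset of $R$, and each value is attained by the same number of pairs (tuple, form). This number is the same for all elements of $\cE$.
\end{lemma}

\begin{proof}
For a fixed surjection, the decorations are obtained from $(\rho,\hat q)$ by replacing $u_j$ with $u_jz_j$, where $z_j\in C_G(c_j)$, and $\hat q$ with $\hat q_v$, where $v=\sum e_j\partial_j$. By \eqref{eq:theta}, \eqref{eq:change} and \eqref{eq:alpha}, this changes $\Psi^+$ by the product of the elements \eqref{eq:R} attached to the $(z_j,e_j)$. That product defines a surjective homomorphism $\prod_j(C_G(c_j)\times\Z/2)\to R$. Finally, all conjugacy classes of surjections have the same size.
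\end{proof}

\begin{definition}[The $\Psi$ invariant]
The map $\Psi:\cE\to\cA/R$ assigns to a cover the coset of Lemma \ref{lem:coset}. It is computed by \eqref{eq:theta} and \eqref{eq:alpha}.
\end{definition}

Lifts of elements of $\Gamma_q$ to $\Mod(\Sigma)$ take decorations to decorations. So $\Psi$ is $\Gamma_q$-invariant, and it descends to $\pi_0(\Mc)$.

\begin{lemma}\label{lem:linear}
If $\theta(\rho)=\theta(\rho')$, then $\alpha_{\rho,\hat q}+\alpha_{\rho',\hat q}$ is a linear function on $G^*$.
\end{lemma}

\begin{proof}
It vanishes at $0$. The second difference of $\alpha_{\rho,\hat q}$ in the directions $\chi,\chi'$ is the cup product $\chi_\rho\cup\chi'_\rho$, evaluated on $\hat\Sigma$. The sum of these numbers for $\rho$ and $\rho'$ is the value of $\chi\cup\chi'\in H^2(G;\Z/2)$ on the double, because the two copies of $P$ cancel. This is zero by \eqref{eq:double}.
\end{proof}

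\section{Orbit classification (I): large genus}\label{sec:stable}

\subsection{Statement of results}

We match two covers in three steps: first the bundles, then the quadratic forms, and last the framings.

\begin{proposition}\label{prop:rigid}
If $g\ge2h(G)$, then $\theta$ is a bijection from the set of $\Mod(\Sigma)$-orbits of rigid covers to $Z$.
\end{proposition}

\begin{proposition}\label{prop:spin}
Let $\rho$ be a rigid cover with two disjoint trivial handles (here $G=1$ is allowed). The map $Q\mapsto(\alpha_{\rho,Q}(\chi_i))_{i=0}^r$ from $\cQ$ to $(\Z/2)^{r+1}$ is onto, and its fibers are the orbits of the stabilizer of $\rho$ in $\Mod(\Sigma)$.
\end{proposition}

\begin{proposition}\label{prop:frame}
Let $\cH$ be non-hyperelliptic with $g\ge5$. If $\rho\in\cE$ has two disjoint trivial handles, then $\Gamma\rho=\Gamma_q\rho$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:components}(1)]
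We have $g\ge2h(G)$, so every cover has two disjoint trivial handles. Two covers with the same $\Psi$ have decorations with the same $\Psi^+$. By Propositions \ref{prop:rigid} and \ref{prop:spin}, a mapping class takes one decoration to the other. It preserves $q$, since both forms extend $q$. By Proposition \ref{prop:frame} the two covers lie in one $\Gamma$-orbit.

Propositions \ref{prop:rigid} and \ref{prop:spin} also show that every element of $\cA$ has the form $\Psi^+(\rho,Q)$. By the case $G=1$ of Proposition \ref{prop:spin}, we can move $Q$ to $\hat q$ exactly when $\Arf(Q)=\Arf(\hat q)$. So the image of $\Psi$ consists of the classes of those elements of $\cA$ whose $\chi_0$-coordinate is $\Arf(\hat q)$. The $\chi_0$-coordinate of \eqref{eq:R} is $k_je$. Hence the image is all of $\cA/R$ if some $k_j$ is odd, and half of it otherwise.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
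Write $h=h(G)$. To \emph{stabilize} a rigid cover is to replace a disk by a trivial handle. This is well defined on orbits and preserves $\theta$. The reverse operation \emph{collapses} a chosen trivial handle.

\emph{Surjectivity.} For $z\in Z$, the element $z(\tilde c_1\cdots\tilde c_n)^{-1}$ is a product of commutators in $\tilde G$. Use one handle for each commutator, and add a handle with monodromy $(x,1)$ for each $x\in G$. This realizes $\theta=z$ in some genus. Stabilizing, or collapsing handles supplied by Theorem \ref{thm:handle}, brings the genus to $g$.

\emph{Stable injectivity.} This step is Livingston's argument \cite{Liv85}. Suppose $\theta(\rho)=\theta(\rho')$. Oriented bordism agrees with homology in degree two. So by \eqref{eq:double}, the double bounds a connected $3$-manifold over which the bundle extends. View this manifold as a cobordism rel boundary from $\rho$ to $\rho'$, built from $1$-handles followed by $2$-handles. The middle surface is obtained from either end by attaching the same number of tubes, whose meridians have trivial monodromy. Since $\rho$ and $\rho'$ are surjective, handle slides turn these tubes into trivial handles. Thus $\rho$ and $\rho'$ become equivalent after finitely many stabilizations.

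\emph{Cancellation.} It remains to show that in genus at least $2h+1$, the orbit obtained by collapsing a trivial handle does not depend on the handle. If $T$ and $T'$ are disjoint trivial handles, then collapsing either one gives the stabilization of the cover in which both are collapsed. In general, choose copies $U$ and $U'$ of $S_h$ that are disjoint from $T$ and $T'$ respectively. In genus at least $2h+1$, the graph of embedded copies of $S_h$, with edges for disjointness, is connected; this is the $0$-connectivity of Putman's complex of genus $h$ subsurfaces \cite{Putman}. Each vertex of a path from $U$ to $U'$ contains a trivial handle by Theorem \ref{thm:handle}. This joins $T$ to $T'$ by a sequence of trivial handles in which consecutive terms are disjoint up to isotopy.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spin}]
Join the two handles by a band to form a copy $U$ of $S_2$ over which the cover is trivial. The complement of $U$ still surjects onto $G$. A class $v$ supported off $U$ can therefore be given arbitrary values $(\chi_i)_\rho(v)$ for $1\le i\le r$. Adding a class in $H_1(U;\Z/2)$ then adjusts $Q(v)$ freely. By \eqref{eq:change} the map is onto.

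Now suppose that $Q$ and $Q_v$ have the same image. Then $Q(v)=0$, and $\chi_\rho(v)=0$ for all $\chi$. Write $v=v_U+v'$, with $v_U$ supported in $U$ and $v'$ supported off $U$.

Assume first that $v_U\ne0$. Choose a handle in $U$ with generators $a,b$ such that $b$ represents $v_U$. Represent $v'$ by a loop $w$ off $U$. Every $\chi\in G^*$ vanishes on $\rho(w)$, so $\rho(w)$ is a product of squares. After multiplying $w$ by squares of loops we may assume $\rho(w)=1$. Slide the handle along $w$, and twist about $a$ if necessary. This takes $b$ to a simple closed curve $c$ with class $v$ and trivial monodromy. The twist $T_c$ fixes the rigid cover, and
\[Q\circ T_c=Q+(Q(v)+1)\pair{v,\cdot}=Q_v.\]

If $v_U=0$, pick a nonzero $b\in H_1(U;\Z/2)$ with $Q(b)=0$, which is possible in genus two. Then $Q_b(v+b)=0$. The first case takes $Q$ to $Q_b$, and then $Q_b$ to $(Q_b)_{v+b}=Q_v$.
\end{proof}

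\begin{proof}[Proof of Proposition \ref{prop:frame}]
Let $T$ be a trivial handle and $c$ a simple closed curve disjoint from it. Let $c'$ be a band sum of $c$ with $\partial T$, so that $c$ and $c'$ cobound a subsurface of Euler characteristic $-2$ containing $T$. The map $T_cT_{c'}^{-1}$ becomes isotopic to the identity when $T$ is collapsed, so it fixes $\rho$. By \eqref{eq:wn} it translates every framing by $\pm2\pair{\cdot,c}$, with a sign independent of the framing. As $T$ ranges over two disjoint handles, the available curves $c$ span $H_1(X;\Z)$. So the stabilizer of $\rho$ realizes every translation by $2H^1(X;\Z)$.

If $f\in\Gamma_q$, then $f^{-1}\phi-\phi\in2H^1(X;\Z)$. Choose $f'$ fixing $\rho$ with $f'\phi=f^{-1}\phi$. Then $ff'\in\Gamma$ by Theorem \ref{thm:CS}, and $f\rho=ff'\rho$.
\end{proof}

\section{Orbit classification (II): abelian groups}\label{sec:abelian}

Here we use a theorem of Edmonds \cite{Edmonds} (see also \cite[\S3]{LeFils}). It states that two surjections from a closed oriented surface group onto a finite abelian group $A$ differ by an orientation-preserving automorphism, provided they send the fundamental class to the same element of $H_2(A;\Z)=\Lambda^2A$.

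\begin{proof}[Proof of Theorem \ref{thm:components}(2)]
Let $N$ be the exponent of $G$ and put $V=H_1(\hat\Sigma;\Z)$. Let $\Sp(V)_\partial$ be the subgroup of $\Sp(V)$ fixing every $\partial_j$. It is the semidirect product of $\Sp(2g,\Z)$ with a unipotent group whose coordinates are free. Consequently it surjects onto the corresponding group mod $N$. Moreover $\Mod(\Sigma)$ surjects onto $\Sp(V)_\partial$. Indeed, the unipotent part is generated by pushes of boundary components together with twists about curves enclosing one or two of them.

A rigid cover is the same as a homomorphism $\hat\rho:V\to G$ that sends $\partial_j$ to $c_j$ and is onto on $H_1(\Sigma;\Z)$. The values on the $t_j$ record the differences $u_j-u_n$. Consider the surjection
\[F_\rho=\big(\hat\rho,\pair{\cdot,\partial_1},\dots,\pair{\cdot,\partial_{n-1}}\big):V\longrightarrow A=G\oplus(\Z/N)^{n-1}.\]
Compute the image of the fundamental class in $\Lambda^2A$ using our symplectic basis. Its component in $\Lambda^2G$ is determined by $\theta(\rho)$, by \eqref{eq:double}. Its component in $G\otimes(\Z/N)^{n-1}$ depends only on $\mathbf c$, and its component in $\Lambda^2(\Z/N)^{n-1}$ is zero.

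Take two covers with the same $\Psi$, and decorations $(\rho,Q)$ and $(\rho',Q')$ with the same $\Psi^+$. Edmonds's theorem gives $f\in\Sp(V)$ with $F_{\rho'}=F_\rho\circ f$. This $f$ fixes each $\partial_j$ mod $N$, so it agrees mod $N$ with an element of $\Mod(\Sigma)$. We may thus assume $\rho'=\rho$.

By \eqref{eq:change}, $Q'=Q_v$ with $Q(v)=0$ and $\chi_\rho(v)=0$ for all $\chi$. Since $\rho$ is surjective, $v$ lifts to a class $w\in H_1(\Sigma;\Z)$ with $\hat\rho(w)=0$. The transvection along $w$ lies in $\Sp(V)_\partial$, fixes $\hat\rho$, and takes $Q$ to $Q'$. So the two covers lie in one $\Gamma_q$-orbit.

If $\cH$ is non-hyperelliptic, Theorem \ref{thm:hom} finishes the proof. If $N$ is odd, then $T_c^{N+1}$ acts trivially on homology mod $2$ and acts as $T_c$ mod $N$. By the second part of Theorem \ref{thm:hom}, $\Gamma$ and $\PMod(X,\cB)$ then have the same orbits on $\cE$.
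\end{proof}

\part{Computing the Siegel--Veech constants}\label{part:3}

\para{Outline of Part \ref{part:3}}
Section \ref{sec:average} proves Theorem \ref{thm:average}. Section \ref{sec:formula} evaluates the average on each fiber of $\Psi$.

\section{From counting functions to orbit averages}\label{sec:average}

\begin{proof}[Proof of Theorem \ref{thm:average}]
Let $m_\ell$ be the average over $\rho\in O$ of the number of $\ell$-cycles of $\rho(\gamma)$. Since $O$ is $\Gamma$-invariant, Proposition \ref{prop:cyl} shows that $m_\ell$ is the same for all cylinders of $X$. Every surface has a cylinder, and cylinders persist under small deformations. So $m_\ell$ is also independent of $X\in\cH$.

Let $X_\rho$ be the unit-area cover given by $\rho$. Consider a cylinder on $X$ of circumference $w$ and area $a$. Each $\ell$-cycle of its monodromy gives one cylinder on $X_\rho$, of circumference $\ell w/\sqrt d$ and area $\ell a/d$. All cylinders on $X_\rho$ arise in this way. Hence we have the exact identity
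\[\frac1{|O|}\sum_{\rho\in O}N_s(X_\rho,L)=\sum_{\ell=1}^dm_\ell\,(\ell/d)^s\,N_s\big(X,L\sqrt d/\ell\big).\]
For almost every $X$, the surface $X$ is generic in $\cH$ and all the $X_\rho$ are generic in $\cC$. Divide by $\pi L^2$ and let $L\to\infty$. This gives $\sv s(\cC)=d^{1-s}\sum_\ell m_\ell\,\ell^{s-2}\,\sv s(\cH)$.
\end{proof}

\section{Main formula}\label{sec:formula}

The formula combines the Frobenius--Mednykh count of homomorphisms with Hall's M\"obius inversion. The Arf invariants introduce signs like those in the theory of spin Hurwitz numbers \cite{EOP,Gunningham}.

\para{Notational guide}
\begin{itemize}
\item $O\subset\cE$ is a nonempty fiber of $\Psi$. Choose one tuple representing an element of $O$. Let $\theta_0\in Z$ and $\alpha_0:G^*\to\Z/2$ be its invariants \eqref{eq:theta} and \eqref{eq:alpha}.
\item For $H\le G$, the group $\tilde H$ is its preimage in $\tilde G$, and $\Mob(H)$ is the M\"obius function of the interval $[H,G]$ in the subgroup lattice.
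\item Let $\chi\in G^*$ and let $V\in\Irr(\tilde H)$ be an irreducible unitary representation. Call $V$ \emph{self-associate} if $V\otimes(-1)^\chi\cong V$. In this case choose a unitary involution $J$ of $V$ with $\tilde yJ\tilde y^{-1}=(-1)^{\chi(y)}J$ for all $y\in H$. Otherwise put $J=0$. In both cases $J^0$ is the identity.
\item With $\nu_j\in\{0,1\}$ the residue of $k_j+\chi(c_j)$, set
\[e_j(H,\chi,V)=\frac1{|G|\dim V}\sum_{\substack{u\in G\\ uc_ju^{-1}\in H}}(-1)^{\nu_j\chi(u)}\tr_V\big(J^{\nu_j}\tilde u\tilde c_j\tilde u^{-1}\big).\]
\item For $x\in H$, set
\[w_{\chi,V}(x)=\begin{cases}
(-1)^{\alpha_0(0)}\,|\tr_V(J\tilde x)|^2&\text{if $V$ is self-associate},\\
2^{1-g}\,|\tr_V(\tilde x)|^2&\text{if $V$ is not self-associate and }\chi(x)=1,\\
0&\text{otherwise}.\end{cases}\]
\end{itemize}

\begin{theorem}\label{thm:formula}
For $x\in G$ put
\[W(x)=\sum_{H\ni x}\frac{\Mob(H)}{[G:H]^{2g-2}}\sum_{\chi\in G^*}(-1)^{\alpha_0(\chi)}
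\sum_{V\in\Irr(\tilde H)}\frac{w_{\chi,V}(x)\,\tr_V(\theta_0^{-1})}{(\dim V)^{2g-1}}\prod_{j=1}^ne_j(H,\chi,V).\]
For every $\cH$ and $G$, the average of $F_s(\rho(a_1))$ over $O$ is $\sum_xW(x)F_s(x)/\sum_xW(x)$. In cases (1) and (2) of Theorem \ref{thm:components}, the set $O$ is the fiber of a single component $\cC$, and for all $s\ge0$,
\[\frac{\sv s(\cC)}{\sv s(\cH)}=\frac{\sum_{x\in G}W(x)F_s(x)}{\sum_{x\in G}W(x)}.\]
\end{theorem}

\begin{proof}
The second assertion follows from the first and Theorems \ref{thm:average} and \ref{thm:components}. Let $N(x)$ be the number of tuples that define a rigid cover with $x_1=x$, $\theta=\theta_0$ and $\alpha_{\rho,\hat q}=\alpha_0$. By Lemma \ref{lem:linear}, the last two conditions say that $\Psi^+(\rho,\hat q)$ equals the value $\Psi_0^+$ of the chosen tuple.

\para{Reduction to a count of tuples}
By Lemma \ref{lem:coset}, averaging over $O$ is the same as averaging over the pairs (tuple, $Q$) with $Q$ extending $q$ and $\Psi^+=\Psi_0^+$. Such a $Q$ has the same Arf invariant as $\hat q$. So $Q=\hat q_v$, where $v$ is a sum of boundary classes and $q(v)=0$. Represent $v$ by a simple closed curve in $\Sigma$ that encloses those boundary components and misses $a_1$. The twist about it takes $\hat q$ to $Q$ and fixes the curve $a_1$. Each $Q$ therefore contributes the same distribution for the conjugacy class of $\rho(a_1)$. It suffices to show that $N$ is a constant multiple of $W$.

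\para{Orthogonality}
M\"obius inversion replaces surjectivity by a sum over subgroups $H$, weighted by $\Mob(H)$, of counts of tuples with all $x_i$, $y_i$ and $u_jc_ju_j^{-1}$ in $H$. Before inverting, use Lemma \ref{lem:linear} to write the indicator of $\alpha=\alpha_0$, on tuples with $\theta=\theta_0$, as
\[\frac1{|G^*|}\sum_{\chi}(-1)^{\alpha_0(\chi)+\alpha(\chi)},\]
with $\alpha$ given by \eqref{eq:alpha}. Let $\Pi\in\tilde H$ be the product in \eqref{eq:theta}. The indicator of $\Pi=\theta_0$, which includes the surface relation, is $|\tilde H|^{-1}\sum_V\tr_V(\Pi)\tr_V(\theta_0^{-1})$. By \eqref{eq:alpha}, the sum of $(-1)^{\alpha(\chi)}\Pi$ over tuples is a product of one operator on $V$ for each handle and one for each boundary component. We compute these operators, writing $D=\dim V$.

\para{The factors}
For $\nu\in\{0,1\}$ and any operator $A$ on $V$, Schur's lemma gives
\begin{equation}\label{eq:schur}
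\frac1{|H|}\sum_{y\in H}(-1)^{\nu\chi(y)}\tilde yA\tilde y^{-1}=\frac{\tr(J^\nu A)}D\,J^\nu.
\end{equation}
The $j$th boundary operator is unchanged by this averaging with $\nu=\nu_j$, so it equals $|G|e_jJ^{\nu_j}$. Since $\sum\nu_j$ is even, the product of the boundary operators is the scalar $|G|^n\prod e_j$.

For the $i$th handle, fix $x\in H$ and let $\nu\in\{0,1\}$ be the residue of $q(a_i)+\chi(x)$. Taking $A=\tilde x^{-1}$ in \eqref{eq:schur} gives
\begin{equation}\label{eq:handle}
\frac1{|H|}\sum_{y\in H}(-1)^{\nu(q(b_i)+\chi(y))}\tr[\tilde x,\tilde y]=(-1)^{\nu q(b_i)}\frac{|\tr(J^\nu\tilde x)|^2}D.
\end{equation}
For $i\ge2$ we also sum over $x$. The resulting operator is central, so it is determined by its trace.

If $V$ is self-associate, both $\tr\tilde x$ and $\tr(J\tilde x)$ vanish when $\chi(x)=1$, so only $\nu=q(a_i)$ contributes. The mean of $|\tr(J^\nu\tilde x)|^2$ over $H$ is $1$ by Schur orthogonality. The operator is thus $(-1)^{q(a_i)q(b_i)}|H|^2/D^2$.

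If $V$ is not self-associate, only $\nu=0$ contributes. Since $V$ and $V\otimes(-1)^\chi$ have orthogonal characters, each value of $\chi$ carries half of $\sum_x|\tr\tilde x|^2$. The operator is thus $|H|^2/(2D^2)$.

For $i=1$ the element $x$ is fixed and $q(a_1)=1$. All other factors combine to a scalar, so only the trace \eqref{eq:handle} is needed. Since $\alpha_0(0)=\sum q(a_i)q(b_i)$, the trace of the whole product is in every case
\[|H|^{2g-1}|G|^nD^{1-2g}\,w_{\chi,V}(x)\prod_je_j.\]
Collecting terms gives $N(x)=|G|^{2g-2+n}W(x)/(|Z|\,|G^*|)$.
\end{proof}

\subsection{Large genus and the number of branch points}

\begin{proof}[Proof of Theorem \ref{thm:large}]
By Theorem \ref{thm:average} the ratio is bounded in terms of $G$ and $s$, so we may assume $g\ge500\log_2|G|$. The number of terms in $W(x)$ is bounded in terms of $G$, and $|e_j|\le1$. Terms with $H\ne G$ or $\dim V\ge2$ are $O_G(4^{-g})$. If $H=G$, $\dim V=1$ and $\chi\ne0$, then $V$ is not self-associate and the term is $O(2^{-g})$. Each remaining term equals $1$, because $\theta_0$ and $\tilde c_1\cdots\tilde c_n$ lie in $[\tilde G,\tilde G]$. Hence $W(x)=|G^{ab}|+O_G(2^{-g})$. For the last assertion, a uniform element of $S_d$ has on average $1/\ell$ cycles of length $\ell$.
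\end{proof}

\begin{example}\label{ex:S3}
Let $G=S_3$ and $d=3$, in case (1) of Theorem \ref{thm:components}. Suppose that $b\ge1$ of the $c_j$ are $3$-cycles, that the others are trivial, and that some zero of odd order is unbranched. That zero makes $R=\cA$, so $\Mc$ is connected. It also makes all terms with $\chi\ne0$ vanish. Only $H=S_3$ and $H=A_3$ contribute. With $M=2^{2g-1}$ and $t=(-1/2)^b$, the function $2^{2g-2}W$ equals $M-1+2t$ at the identity, $M-1-t$ on $3$-cycles, and $M$ on transpositions. The corresponding values of $F_1$ are $3$, $1/3$ and $3/2$. Therefore
\[\frac{c_{\mathrm{area}}(\Mc)}{c_{\mathrm{area}}(\cH)}=\frac{49}{36}+\frac{5+64(-1/2)^b}{36(4^g-1)}.\]
For fixed $g$, this ratio determines the number $b$ of branch points.
\end{example}

\appendix
\section{A logarithmic genus bound is necessary}

\begin{proof}[Proof of Theorem \ref{thm:components}(3)]
Let $G=\F_{13}^{2g-2}\rtimes\Z/3$, where the generator acts by multiplication by $3$. Then $\log_2|G|<8g$ and $G^*=0$. The group $H_2(G;\Z)$ consists of the coinvariants of $\Lambda^2\F_{13}^{2g-2}$. The generator acts there by $9\neq1$, so $H_2(G;\Z)=0$. Thus $\Psi$ is constant. We find two surjections from $\pi=\pi_1(X)$ onto $G$ that are inequivalent even under all automorphisms of $\pi$ and conjugation in $G$.

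Fix a surjection $\lambda:\pi\to\Z/3$. Let $\zeta$ be a primitive cube root of unity. Let $\pi$ act through $\lambda$ on $\Z[\zeta]$, and on its quotient $\F_{13}$ in which $\zeta=3$. Twisted $H^0$ and $H^2$ vanish over both $\mathbb Q(\zeta)$ and $\F_{13}$, so twisted $H^1$ has dimension $2g-2$ over both fields. By universal coefficients, $H^1(\pi;\F_{13})$ is naturally the reduction of the free $\Z[\zeta]$-module $H^1(\pi;\Z[\zeta])/\text{torsion}$. An automorphism of $\pi$ preserving $\lambda$ therefore acts on $H^1(\pi;\F_{13})$ with determinant the reduction of a unit of $\Z[\zeta]$. Such a determinant is a sixth root of unity.

A lift of $\lambda$ to $G$ is a list of $2g-2$ cocycles. It is surjective exactly when their classes form a basis of $H^1(\pi;\F_{13})$. Conjugation in $G$ multiplies this basis by a power of $3$. Hence the bases of equivalent lifts differ by a matrix whose determinant is a sixth root of unity. Since $2^6=-1$ in $\F_{13}$, doubling one cocycle produces an inequivalent surjection.
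\end{proof}

\end{document}
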